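\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{hypo}{Hypothesis}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\oo}{\omega}
\newcommand{\del}{\partial}
\newcommand{\ff}{\mathtt f}
\newcommand{\gote}{\mathfrak e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
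\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf A one-loop proof of the KAM theorem\\
for the quasi-linear forced Hamiltonian NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Feola's theorem on small, linearly
stable quasi-periodic solutions of the forced quasi-linear Hamiltonian
Schr\"odinger equation on the circle. A single Newton iteration corrects the
solution and the reducing transformation together. It runs in Fourier algebras
adapted to the current frequency scale, and uses no tame estimates and no
pseudo-differential calculus. Two examples show that the original statement
needs a condition on the mass and a weaker modulus of continuity at $\e=0$.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

Quasi-periodic solutions of Hamiltonian PDEs were first constructed for
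semi-linear equations, by KAM methods \cite{K1,W} and by Newton's method
\cite{CW}. This paper concerns the quasi-linear equation
\begin{equation}\label{nls}
iu_t=u_{xx}+mu+\e\,\ff(\oo t,x,u,u_x,u_{xx}),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $m\in\R$, $\oo\in\R^d$, $\e>0$ is small, and $\ff(\f,x,z_0,z_1,z_2)$ is of
class $C^q$, in the real sense, on $\T^{d+1}\times\C^3$. Two features put
\eqref{nls} outside the classical theory: the perturbation has the same order as
the linear part, and the linear frequencies are double.

Unbounded perturbations of lower order were treated in \cite{K2,LY}, and double
frequencies, for bounded perturbations, in \cite{CY}. For perturbations of
maximal order, Iooss, Plotnikov and Toland \cite{IPT} used changes of variables
that make the leading coefficients of the linearized operator constant. Baldi,
Berti and Montalto \cite{BBM} reached quasi-periodic solutions by adding a KAM
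reducibility scheme, which is run to completion at every step of a Nash--Moser
scheme. Their strategy was applied to the reversible NLS in \cite{FP1}, to the
Kirchhoff equation in \cite{Mon}, and to \eqref{nls} by Feola \cite{F}. We know
of no other proof of Feola's theorem. For a class of first order hyperbolic
systems, Alazard and Shao \cite{AS} replaced the nested schemes by
paradifferential fixed point arguments.

Our proof is elementary and has three parts.

\smallskip
{\bf Regularization.} We use the geometric changes of variables of
\cite{BBM,FP1,F}, but substitute them in the quadratic form of the linearized
operator. The Hamiltonian structure is then preserved automatically, and two
substitutions replace the seven conjugations of \cite{F}. We stop at a bounded
remainder and need no finer asymptotics of the eigenvalues.

\smallskip
{\bf Iteration.} There is only one loop. Each step makes one correction of the
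solution and one of the reducing transformation, with the same normal form.
Doing both in one loop is the point of view of classical KAM theory; for
quasi-linear equations it was developed in \cite{CFP,FP2}, in a calculus of tame
vector fields. Here we use an $\ell^1$ version of the decay norms of \cite{BB},
with the semiclassical weight $(1+|k|/N)^S$. Increasing $N$ plays the role of
shrinking a strip of analyticity (compare \cite{Po}). Every estimate then comes
from the algebra property or the chain rule.

\smallskip
{\bf Measure estimates.} As in \cite{CY,F,Mon}, the normal form has $2\times2$
blocks. At scale $K$, however, we join the modes $j$ and $-j$ only if $|j|\le K$.
The homological equation then preserves the bandwidth up to a factor $3$, and one
lower bound $K^{-\tau}$ serves for all divisors. The measure estimate becomes a
count, in which Hypothesis \ref{nondeg} is used as in \cite{F}. There is no need
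to compare the Cantor sets of different approximate solutions.

\smallskip
Let $\Lambda=[1/2,3/2]^d$. For $\oo\in\Lambda$ we seek a solution
$u\in H^s=H^s(\T^{d+1};\C)$ of
\begin{equation}\label{eq}
\cF(u):=i\oo\cdot\del_\f u-u_{xx}-mu-\e\,\ff(\f,x,u,u_x,u_{xx})=0 .
\end{equation}
We write $\|h\|_{H^r_x}^2=\sum_{n\le r}\|\del_x^nh\|^2_{L^2(\T)}$. Gradients and
differentials in $z_0,z_1$ are taken in $\C=\R^2$.

\begin{hypo}\label{ham}
There is a real function $G(\f,x,z_0,z_1)$ of class $C^{q+1}$ such that
\[
\ff(\f,x,u,u_x,u_{xx})=\nabla_{z_0}G(\f,x,u,u_x)
-\frac{d}{dx}\big[\nabla_{z_1}G(\f,x,u,u_x)\big].
\]
\end{hypo}

\begin{hypo}\label{nondeg}
The real $2\times2$ matrix $D_{z_1}\ff(\f,x,0,0,0)$ has non-zero mean on
$\T^{d+1}$.
\end{hypo}

\begin{theorem}\label{main}
For every integer $s\ge s_0(d)$ there are $q=q(d,s)$ and $a_0=a_0(d,s)>0$ with
the following property. Let $\ff\in C^q$ satisfy Hypotheses \ref{ham} and
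\ref{nondeg}, and let
\begin{equation}\label{mass}
2m\neq j^2+j'^2\qquad\text{for all } j,j'\in\Z .
\end{equation}
Then there are $\e_0,C>0$, a map $u:[0,\e_0]\times\Lambda\to H^s$ and compact
sets $\cC_\e\subset\Lambda$, $0<\e\le\e_0$, such that:
\begin{enumerate}
\item[(i)] $u$ is a Lipschitz function of $(\sqrt\e,\oo)$, and
$\|u(\e,\oo)\|_{H^s}\le C\sqrt\e$.
\item[(ii)] $|\Lambda\setminus\cC_\e|\le C\e^{a_0}$, and $u(\e,\oo)$ solves
\eqref{eq} for $\oo\in\cC_\e$.
\item[(iii)] For $\oo\in\cC_\e$ the equation \eqref{nls}, linearized at
$u(\e,\oo)(\oo t,x)$, is reducible to a constant coefficient system with
$2\times2$ skew-adjoint blocks. Its solutions $h\in C(\R;H^s_x)$ satisfy
\[
\big|\,\|h(t)\|_{H^r_x}-\|h(0)\|_{H^r_x}\big|\le C\e^{1/3}\|h(0)\|_{H^r_x},
\qquad t\in\R,\quad r=0,\dots,s .
\]
In particular $u(\e,\oo)$ is linearly stable.
\end{enumerate}
\end{theorem}

Deleting an open dense set of measure $\e$ makes $\cC_\e$ nowhere dense, if one
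wants a Cantor set.

\begin{rmk}\label{compare}
This is Theorem 1 of \cite{F}, with three corrections to the printed statement.
Each of them is forced.
\begin{enumerate}
\item[(a)] The non-degeneracy hypothesis is printed there with
$\del_{\bar z_1}\ff$. The mean of this derivative vanishes for every Hamiltonian
$\ff$ (Section \ref{sec:ham}), and the proof in \cite{F} uses $\del_{z_1}\ff$.
Either version implies Hypothesis \ref{nondeg}.
\item[(b)] Every $m>0$ is allowed in \cite{F}, but \eqref{mass} is implicit in
the Melnikov conditions imposed there at $\ell=0$. The theorem is false for every
$m$ that violates \eqref{mass} (Appendix \ref{app:ex}).
\item[(c)] The map $u$ is called Lipschitz on $[0,\e_0]\times\Lambda$, while the
estimates of \cite{F} concern the dependence on $\oo$. By (i), $u$ is Lipschitz
in $\oo$ uniformly in $\e$, and jointly Lipschitz on
$[\e_1,\e_0]\times\Lambda$ for every $\e_1>0$. For $\e_1=0$ this is false in
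general (Appendix \ref{app:ex}).
\end{enumerate}
\end{rmk}

We quote two classical facts. \emph{Weyl's inequality}: each ordered eigenvalue
of a Hermitian matrix is a $1$-Lipschitz function of the matrix, in operator
norm. \emph{The Kirszbraun--Valentine theorem} \cite{V}: a Lipschitz map from a
subset of a Hilbert space to a Hilbert space extends to the whole space with the
same constant.

\section{Functional setting and scheme of the proof}

\subsection{Scale of norms}

We identify $\C$ with $\R^2$ and write $J$ for the matrix of multiplication by
$i$. We then complexify, so that functions take values in $\C^2$, and ``real''
means $\R^2$-valued. Put $y=(\f,x)$, $\del=\del_y$, $D=-i\del_x$ and
$\dot g=\oo\cdot\del_\f g$. Brackets $\langle\cdot\rangle$ and
$\langle\cdot\rangle_x$ denote means in $y$ and in $x$. For
$k=(\ell,j)\in\Z^{d+1}$, $|k|$ is the maximum norm.

Let $\tau=d+3$ and let $\delta>0$ be small. The parameter
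$\lambda=(\log\e,\oo)$ ranges in a compact subset $\cO$ of
\[
\cO_0=\big\{\delta/5\le\e\le5\delta,\ \ \oo\in\Lambda,\ \
|\oo\cdot\ell|\ge\delta^{1/6}|\ell|^{-\tau}\ \ \forall\,\ell\ne0\big\}.
\]
For a scalar, vector or matrix function of $\lambda\in\cO$, let $\|\cdot\|$ be
the supremum plus the Lipschitz constant. This norm is submultiplicative, and
$\|\e\|\le C\delta$.

We consider functions $g=\sum_kg_ke^{ik\cdot y}$ and operators
$P=\sum_ke^{ik\cdot y}P_k(D)$, where each $P_k(j)$ is a $2\times2$ matrix and
$\|P_k\|:=\sup_{j\in\Z}\|P_k(j)\|$. Such an operator is a family $P(\f)$ of
operators in $x$. Fix an integer $S$, chosen in \eqref{constants}. For integers
$r\ge0$ and $1\le N\le\infty$ set
\[
|P|_{r,N}=\sum_k(1+|k|)^r(1+|k|/N)^S\|P_k\|,\qquad |P|_r=|P|_{r,\infty},
\]
and use the same formula for functions. These norms increase with $r$ and
decrease with $N$. The weights are submultiplicative, so
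\begin{equation}\label{algebra}
|PP'|_{r,N}\le|P|_{r,N}|P'|_{r,N},\qquad |Pg|_{r,N}\le|P|_{r,N}|g|_{r,N},
\qquad |[\del,P]|_{r,N}\le C|P|_{r+1,N}.
\end{equation}
Let $\Pi_K$ retain the terms with $|k|\le K$, and let $\Pi_K^\perp=1-\Pi_K$.
Comparing weights we get, for operators and functions and for $N\le K<\infty$,
\begin{equation}\label{trunc}
|\Pi_K^\perp P|_{r,K}\le(2N/K)^S|P|_{r,N},\qquad
|\Pi_{3K}P|_{r,K}\le CK^r|P|_0 .
\end{equation}
The constants $C,c_0>0$ may depend on $d,s,S,m,\ff$, but never on
$\delta,\cO,N,K$. All statements are for $\delta$ small enough.

\subsection{Hamiltonian structure}\label{sec:ham}

By Hypothesis \ref{ham}, the linearized operator $L=L(u)=d\cF(u)$ at a real $u$
is symmetric on $L^2(\T^{d+1};\R^2)$, with quadratic form
\[
Q(h)=\int J\dot h\cdot h+|h_x|^2-m|h|^2
-\e\,\nabla^2_zG(y,u,u_x)(h,h_x)\cdot(h,h_x)\,dy .
\]
The antisymmetric part of a real $2\times2$ matrix function $B$ is $bJ$ with $b$
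scalar, and
\begin{equation}\label{parts}
\int Bh_x\cdot h=\int bJh_x\cdot h-\frac12\int B_xh\cdot h .
\end{equation}
Hence, with $A,W$ symmetric and $b$ scalar,
\begin{equation}\label{form}
Q(h)=\int J(\dot h+bh_x)\cdot h+Ah_x\cdot h_x+Wh\cdot h\,dy .
\end{equation}
The triple $(A-1,b,W+m)$ is $\e$ times a linear expression in
$\nabla_z^2G(y,u,u_x)$ and its total $x$-derivative. The coefficient of $\del_x$
in $L$ is $-\e D_{z_1}\ff=bJ-A_x$. Taking means at $u=0$ gives
\begin{equation}\label{gote}
\langle D_{z_1}\ff(\cdot,0)\rangle=-\gote J,\qquad
\langle b\rangle\big|_{u=0}=\gote\e,\qquad\gote\in\R .
\end{equation}
This mean is complex linear, as claimed in Remark \ref{compare}(a), and
Hypothesis \ref{nondeg} says that $\gote\neq0$.

We call an operator $P$ \emph{Hamiltonian} if it is real and $JP$ is symmetric.
Equivalently, it is fixed by the two involutions
\begin{equation}\label{invol}
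P\mapsto\overline P,\qquad P\mapsto JP^*J .
\end{equation}
Both preserve commutators and commute with $\Pi_K$. If $X$ is bounded and
Hamiltonian, then $e^X$ is real and symplectic, and conjugation by $e^X$
preserves Hamiltonian operators.

Let $v_{\pm1}$ be an orthonormal basis of $\C^2$ with
$Jv_\sigma=i\sigma v_\sigma$, and label the mode $e^{ijx}v_\sigma$ by
$(\sigma,j)$. The \emph{$N$-clusters} are the sets $\{(\sigma,j),(\sigma,-j)\}$
with $|j|\le N$ and the singletons $\{(\sigma,j)\}$ with $|j|>N$. For two
clusters, $\dist(I,I')$ is the least value of $|j-j'|$ over their elements.

\begin{defi}\label{nf}
A \emph{normal form at scale $N$} is an operator
\[
\cN=\nu\cdot\del+J(\del_x^2+m)+Z,\qquad\nu=(\nu',\nu'')\in\R^d\times\R,
\]
where $Z$ is Hamiltonian, independent of $\f$, and preserves the span of each
$N$-cluster.
\end{defi}

Such a $Z$ commutes with $J$, so it is skew-adjoint. Thus
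$\cN=\nu'\cdot\del_\f+iH$, where $H$ acts on the cluster $I\ni(\sigma,j)$ by the
Hermitian matrix
\begin{equation}\label{block}
H_I=-\sigma(j^2-m)+\nu''D-iZ_I .
\end{equation}
A normal form at scale $N$ is also one at every scale $K\ge N$. We call it
\emph{$K$-non-resonant} if, for all $|\ell|\le K$, all $K$-clusters $I,I'$, and
all eigenvalues $\Omega$ of $H_I$ and $\Omega'$ of $H_{I'}$,
\begin{align}
|\nu'\cdot\ell+\Omega|&\ge K^{-\tau},\label{M1}\\
|\nu'\cdot\ell+\Omega-\Omega'|&\ge K^{-\tau}
\quad\text{if }\dist(I,I')\le K\text{ and }(\ell,I)\ne(0,I').\label{M2}
\end{align}

\subsection{Scheme of the proof}

The theorem follows from three propositions. The first is proved in Section
\ref{sec:reg}.

\begin{proposition}[Regularization]\label{reg}
There is an integer $\mu=\mu(d)\ge2$, independent of $s$ and $S$, with the
following property. Let $q\ge s+\mu+S+d+5$, and let $u$ be real with
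$|u|_{s+\mu,N}\le1$. There is a real operator
\[
\cT w=M\,(w\circ\kappa),\qquad
\kappa(\f,x)=\big(\f+\oo\alpha(\f),\,x+\beta(\f,x)\big),
\]
with $M(y)$ a matrix and $\kappa$ a diffeomorphism, both independent of $N$, such
that
\begin{equation}\label{conj}
\cL(u):=J^{-1}\cT^*L(u)\cT=\nu\cdot\del+J(\del_x^2+m)-JV,\qquad
\nu=(\nu',\nu'')=\frac{(\oo,m_1)}{m_2}.
\end{equation}
Here $m_1,m_2$ are real and independent of $y$, and $V(y)$ is a real symmetric
matrix. Moreover, for $0\le r\le s$:
\begin{enumerate}
\item[(i)] $|M-1|_{s+1}+|\kappa-\id|_{s+1}+|V|_{s,N}+\|\nu'-\oo\|\le C\delta^{2/3}$,
and $\|\nu''-\gote\e\|\le C\delta(\delta+|u|_{s+\mu})$.
\item[(ii)] $|\cF(u)|_{s,N}\le C$, and each of $L,\cT,\cT^*,(\cT^*)^{-1}$ has
norm at most $C$ from $|\cdot|_{r+\mu,N}$ to $|\cdot|_{r,N}$.
\item[(iii)] If $h$ is real and $|u+h|_{s+\mu,N}\le1$, then
\begin{gather*}
|V(u+h)-V(u)|_{s,N}+\|\nu(u+h)-\nu(u)\|\le C|h|_{s+\mu,N},\\
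|\cF(u+h)-\cF(u)-L(u)h|_{r,N}\le C|h|^2_{r+\mu,N}.
\end{gather*}
\end{enumerate}
\end{proposition}

The hypothesis at scale $N$ implies it at all larger scales, including $\infty$.
Note that the coefficient of $\del_x^2$ in \eqref{conj} depends neither on $u$
nor on $\lambda$. We now fix
\begin{equation}\label{constants}
\begin{gathered}
s\ge s_0=3\mu,\qquad c=2\tau+d+2s+3,\qquad p=6c,\qquad S=16p,\\
q=s+\mu+S+d+5,\qquad N_0=\delta^{-1/(6p)}.
\end{gathered}
\end{equation}

The iteration acts on triples $(u,\Phi,Z)$ defined on $\cO$. Here $u$ is real,
$\Phi$ is a finite product of exponentials of Hamiltonian operators $X$ with
finitely many non-zero $X_k$, and $Z$ is as in Definition \ref{nf} at a scale
$N\ge N_0$. Let $\cN$ be the normal form built from $\nu(u)$ and $Z$, and define
the Hamiltonian operator $R$ by
\begin{equation}\label{defR}
\Phi^{-1}\cL(u)\Phi=\cN+R .
\end{equation}
The inductive hypotheses at scale $N$ are
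\begin{gather}
|u|_{s+\mu,N}\le2\delta^{2/3},\qquad|\Phi^{\pm1}-1|_{s+1,N}\le3\delta^{1/3},
\qquad|Z|_0\le2\delta^{1/3},\tag{A}\label{A}\\
|\cF(u)|_\mu\le N^{-5p},\qquad|R|_{s,N}\le N^{-3p}.\tag{B}\label{B}
\end{gather}

\begin{proposition}[Iterative step]\label{step}
Assume \eqref{A} and \eqref{B}, let $K=N^{3/2}$, and suppose that $\cN$ is
$K$-non-resonant on $\cO$. Then there is a triple
$(u_+,\Phi_+,Z_+)=(u+h,\Phi e^X,Z+Z')$ at scale $K$ which satisfies \eqref{B} at
that scale, with
\begin{equation}\label{incr}
|h|_{s+\mu,K}\le N^{-4p},\qquad|X|_{s+1,K}+|Z'|_0\le N^{-2p}.
\end{equation}
\end{proposition}

\begin{proposition}[Measure estimate]\label{measure}
Assume \eqref{A} and let $K\ge N$. For each $\e$, the set of $\oo$ such that
$\lambda\in\cO$ and $\cN$ is not $K$-non-resonant has measure at most $C/K$.
\end{proposition}

Proposition \ref{step} is proved in Sections \ref{sec:kam} and \ref{sec:newton},
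and Proposition \ref{measure} in Section \ref{sec:measure}.

\subsection{Proof of Theorem \ref{main}}

\paragraph{Existence.}
Let $N_{n+1}=N_n^{3/2}$ and start on $\cO_0$ with $(u_0,\Phi_0,Z_0)=(0,1,0)$.
Then \eqref{B} holds, because $|\cF(0)|_\mu\le C\delta\le N_0^{-5p}$ and
$|R_0|_{s,N_0}=|V(0)|_{s,N_0}\le C\delta^{2/3}\le N_0^{-3p}$. Given the $n$-th
triple, let $\cO_{n+1}$ be the compact subset of $\cO_n$ where $\cN_n$ is
$N_{n+1}$-non-resonant, and apply Proposition \ref{step} there. The norms
decrease with the scale, and $N_0^{-2p}=\delta^{1/3}$. So summing \eqref{incr}
gives \eqref{A} at every step.

Let $\cO_\infty=\bigcap_n\cO_n$. For each $\e\in[\delta/5,5\delta]$, the
frequencies excluded by the Diophantine condition and by Proposition
\ref{measure} have measure at most
\begin{equation}\label{lost}
C\delta^{1/6}+C\sum_{n\geq1}N_n^{-1}\le C\delta^{1/(6p)}.
\end{equation}
On $\cO_\infty$ the sequences $u_n$, $\Phi_n^{\pm1}$, $Z_n$ converge in
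$|\cdot|_{s+\mu}$, $|\cdot|_{s+1}$, $|\cdot|_0$ respectively, and the limits
satisfy \eqref{A} with $N=\infty$. By \eqref{B} and Proposition \ref{reg},
\begin{equation}\label{limit}
\cF(u)=0,\qquad\cL(u)\Phi=\Phi\,(\nu'\cdot\del_\f+iH),
\end{equation}
where $H$ is self-adjoint and preserves the span of each pair
$\{(\sigma,j),(\sigma,-j)\}$.

\paragraph{Linear stability.}
By the chain rule, \eqref{conj} is an identity between the coefficients of
differential operators in $\oo\cdot\del_\f$ and $\del_x$. It therefore applies to
functions of $(t,x)$ along $\f=\oo t$. The second identity in \eqref{limit} holds
for each $\f$, and $t\mapsto t+\alpha(\oo t)$ is a diffeomorphism of $\R$. Hence
the solutions of the linearized equation are exactly
\[
h(t,x)=M(\oo t,x)\,w\big(t+\alpha(\oo t),\,x+\beta(\oo t,x)\big),\qquad
w(t)=\Phi(\oo t)\,e^{-im_2tH}w_0 .
\]
This is the reducibility. Since $H$ commutes with $\del_x^2$, its flow is an
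isometry of $H^r_x$. For $r\le s$, the operator $\Phi(\f)-1$ has norm at most
$C|\Phi-1|_s\le C\delta^{1/3}$ on $H^r_x$. By Proposition \ref{reg}(i),
multiplication by $M$ and composition with $x+\beta$ change $H_x^r$ norms by
factors $1+O(\delta^{2/3})$. This proves (iii).

\paragraph{Dependence on the parameters.}
We join the solutions obtained for $\delta=e^{-n}$, with $n$ a large integer.
For each such $\delta$ keep only the part of $\cO_\infty$ lying in the slanted
strip
\[
\cP_\delta=\{\delta^{1/6}\le\oo_1-\log(\e/\delta)\le1\}.
\]
Let $\cC_\e$ be the slice at $\e$ of the union of these parts. A slice meets
boundedly many strips, all with $\delta/5\le\e\le5\delta$, and the gaps between
them have measure $O(\e^{1/6})$. With \eqref{lost} this gives (ii), for
$a_0=1/(6p)$.

On $\cP_\delta\cap\cO_\infty$ the function $v=\e^{-1/2}u$ satisfies
$|v|_s\le C\delta^{1/6}$. In the variable $\lambda$, the strip $\cP_\delta$ is at
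distance at least $c_0\delta^{1/6}$ from all the others. So $v$ is bounded and
Lipschitz on the union, with values in $H^s$. Extend it by the
Kirszbraun--Valentine theorem, and project onto a ball to keep it bounded. Then
$u=\sqrt\e\,v(\log\e,\oo)$, with $u=0$ at $\e=0$, satisfies (i). \qed

\section{Regularization of the linearized operator}\label{sec:reg}

We prove Proposition \ref{reg}. The quadratic form of $\cT^*L\cT$ is $Q(\cT w)$,
and it determines this symmetric operator. So it suffices to substitute in
\eqref{form}. Dots ``$\cdots$'' stand for terms containing no derivative of the
unknown.

\paragraph{Step 1. The second order coefficient.}
Put $a=\sqrt{\det A}$ and $M_1=(A/a)^{-1/2}$. This matrix is symmetric with
determinant $1$, so $M_1JM_1=J$ and $M_1AM_1=a$. By \eqref{parts},
\begin{equation}\label{form1}
Q(M_1g)=\int J(\dot g+b_1g_x)\cdot g+a|g_x|^2+\cdots,
\end{equation}
where $(b_1-b)J$ is the antisymmetric part of $2(\del_xM_1)AM_1$.

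\paragraph{Step 2. Change of variables and of gauge.}
Substitute $g=\rho\,e^{\theta J}(w\circ\kappa)$, where $\theta(y)$ is scalar and
$\rho^2=(1+\beta_x)/m_2$. Thus $M=\rho M_1e^{\theta J}$. The Jacobian of $\kappa$
is $\Delta=(1+\dot\alpha)(1+\beta_x)$. With $w$ and its derivatives evaluated at
$\kappa(y)$, the integrand of \eqref{form1} becomes
\[
\rho^2\Big\{(1+\dot\alpha)J\dot w\cdot w
+\big[\dot\beta+(1+\beta_x)(b_1-2a\theta_x)\big]Jw_x\cdot w
+a(1+\beta_x)^2|w_x|^2\Big\}+a\rho\rho_x\,\del_x|w\circ\kappa|^2+\cdots .
\]
After an integration by parts, the term with $\rho_x$ joins the dots. Suppose
that
\begin{align}
a(1+\beta_x)^2&=m_2(1+\dot\alpha),\label{E1}\\
\dot\beta+(1+\beta_x)(b_1-2a\theta_x)&=m_1(1+\dot\alpha).\label{E2}
\end{align}
Then the integrand equals
$\Delta\{J(\nu\cdot\del w)\cdot w+|w_x|^2+(\tilde V-m)w\cdot w\}$ for a symmetric
matrix $\tilde V(y)$. Changing variables in the integral gives \eqref{conj}, with
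$V=\tilde V\circ\kappa^{-1}$.

\paragraph{Step 3. Solution of \eqref{E1} and \eqref{E2}.}
All primitives are taken with zero mean. Equation \eqref{E1} is solved by
$\beta=\xi+\eta(\f)$, with $\eta$ arbitrary and
\[
\bar a=\langle a^{-1/2}\rangle_x^{-2},\qquad m_2=\langle\bar a\rangle,\qquad
\dot\alpha=\bar a/m_2-1,\qquad\xi=\del_x^{-1}\big(\sqrt{\bar a/a}-1\big).
\]
Multiplied by $1+\xi_x$, equation \eqref{E2} reads
\[
2\bar a\,\theta_x=(1+\xi_x)\big(\dot\xi+\dot\eta-m_1(1+\dot\alpha)\big)
+b_1(1+\xi_x)^2 .
\]
It determines a periodic $\theta$ once the right side has zero mean in $x$. We
achieve this by setting
\begin{equation}\label{m1}
\chi=\big\langle\xi_x\dot\xi+b_1(1+\xi_x)^2\big\rangle_x,\qquad
m_1=\langle\chi\rangle,\qquad\dot\eta=m_1(1+\dot\alpha)-\chi .
\end{equation}
The prescribed $\dot\alpha$ and $\dot\eta$ have zero mean, so they determine
$\alpha$ and $\eta$.

\paragraph{Step 4. Estimates.}
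Consider the following operations: products, derivatives, means, $\del_x^{-1}$,
and composition with a smooth function. By \eqref{algebra} and Lemma \ref{comp},
each is bounded and Lipschitz on the relevant balls of the norms
$|\cdot|_{r,N}$, uniformly in $N$. Each loses at most $d+4$ units of $r$.

It follows that the triple $(A-1,b,W+m)$ is $O(\delta)$, with Lipschitz constant
$O(\delta)$ as a function of $u$. The quantities
\[
M^{\pm1}-1,\quad\Delta^{\pm1}-1,\quad\dot\alpha,\quad\xi,\quad\dot\eta,\quad
m_2-1,\quad m_1,\quad\tilde V
\]
are obtained from this triple by a fixed number of the operations above, and
they vanish when it does. Hence they obey the same bounds.

Small divisors enter only in passing from $\dot\alpha,\dot\eta$ to $\alpha,\eta$.
On $\cO_0$ we have
$\|(\oo\cdot\ell)^{-1}\|\le C\delta^{-1/3}|\ell|^{2\tau+1}$. So, after a further
loss of $2\tau+1$, the map $u\mapsto\kappa-\id$ has size and Lipschitz constant
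$O(\delta^{2/3})$. Lemma \ref{comp}(ii) now applies to
$V=\tilde V\circ\kappa^{-1}$, to $\cT$, and to
\[
\cT^*w=(\Delta^{-1}M^Tw)\circ\kappa^{-1},\qquad
(\cT^*)^{-1}w=\Delta\,(M^T)^{-1}(w\circ\kappa).
\]
The bounds on $\cF$, on $L$ and on the Taylor remainder are Lemma
\ref{comp}(i) applied to $\ff$. Take $\mu$ larger than the total loss, which
depends only on $d$. This proves every estimate except the one on $\nu''$.

\subsection{Non-degeneracy condition}

The matrix $\del_xM_1$ is symmetric and $O(\delta)$, and $AM_1=1+O(\delta)$.
Hence $b_1=b+O(\delta^2)$. By \eqref{m1} and \eqref{gote}, in the norm
$\|\cdot\|$,
\[
m_1=\langle b\rangle+O(\delta^2)=\gote\e+O\big(\delta|u|_{s+\mu}+\delta^2\big).
\]
Since $m_2=1+O(\delta)$, the same holds for $\nu''$. \qed

\section{Reduction to constant coefficients}\label{sec:kam}

In this section and the next we assume the hypotheses of Proposition
\ref{step}. By \eqref{constants},
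\[
K^c=N^{p/4},\qquad(N/K)^S=N^{-8p},
\]
and any constant $C$ is smaller than $N^{p/4}$. We shall use twice the following
observation. If a Hermitian matrix $B(\lambda)$ has Lipschitz constant at most
$CK$ and no eigenvalue in $(-K^{-\tau},K^{-\tau})$, then
\begin{equation}\label{inv}
\|B^{-1}\|\le CK^{2\tau+1}.
\end{equation}
Indeed, $B_1^{-1}-B_2^{-1}=B_1^{-1}(B_2-B_1)B_2^{-1}$.

The \emph{block} $(\ell,I,I')$ of an operator $P$ is the part of the $\ell$-th
Fourier coefficient of $P(\f)$ that maps the span of the $K$-cluster $I'$ to that
of $I$. Let $Z'$ consist of the blocks $(0,I,I)$ of $\Pi_KR$. The involutions
\eqref{invol} permute these blocks. So $Z'$ is Hamiltonian, and $\cN+Z'$ is a
normal form at scale $K$. Also $|Z'|_{s,K}\le C|R|_{s,K}\le CN^{-3p}$.

\begin{lemma}[Homological equation]\label{homological}
There is a Hamiltonian operator $X=\Pi_{3K}X$ such that
\[
[\cN,X]=Y:=Z'-\Pi_KR,\qquad|X|_{s+1,K}\le CK^cN^{-3p}.
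\]
\end{lemma}

\begin{proof}
The non-zero blocks of $Y$ satisfy $|\ell|\le K$, $\dist(I,I')\le K$ and
$(\ell,I)\ne(0,I')$. We seek $X$ supported on the blocks with these properties.
On such a block $|j-j'|\le3K$ for \emph{all} $(\sigma,j)\in I$ and
$(\sigma',j')\in I'$. This is clear for two singletons. Otherwise one index is at
most $K$ in modulus, and the other is at most $2K$.

On each block, $[\cN,\cdot]$ acts as $i$ times the map
\[
B:\ X\mapsto(\nu'\cdot\ell)X+H_IX-XH_{I'} .
\]
This map is Hermitian for the Hilbert--Schmidt product, and its eigenvalues are
the divisors in \eqref{M2}. Its Lipschitz constant is at most $CK$: the first
term of \eqref{block} does not depend on $\lambda$, and the second multiplies the
entries of $X$ by $\nu''(j-j')$. By \eqref{inv} there is a unique solution, and
its entries have norm at most $CK^{2\tau+1}|R|_0$. At most $CK^{d+1}$ values of
$k$ occur, so \eqref{trunc} gives
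$|X|_{s+1,K}\le CK^{2\tau+d+s+3}|R|_0$.

The involutions \eqref{invol} fix $\cN$, $Y$ and the set of admissible blocks. By
uniqueness they fix $X$.
\end{proof}

\begin{lemma}[The new operator]\label{newop}
With $\Phi_+=\Phi e^X$ we have
\[
\Phi_+^{-1}\cL(u)\Phi_+=\cN+Z'+R',\qquad|R'|_{s,K}\le CN^{-5p}.
\]
\end{lemma}

\begin{proof}
The operator $X$ is bounded on every Sobolev space, so
$e^{-X}\cN e^X=\cN+\int_0^1e^{-tX}Ye^{tX}dt$. With \eqref{defR} this gives
\[
R'=\Pi_K^\perp R+(e^{-X}Re^X-R)+\int_0^1(e^{-tX}Ye^{tX}-Y)\,dt .
\]
By \eqref{trunc} and \eqref{algebra},
$|R'|_{s,K}\le C(N^{-8p}+|X|_{s,K})|R|_{s,N}\le CN^{-5p}$.
\end{proof}

\section{Inversion of the linearized operator}\label{sec:newton}

To correct $u$ we invert only $\cN$, and treat $R$ as an error.

\begin{lemma}[Newton correction]\label{newton}
There is a real $h$ with $|h|_{s+\mu,K}\le CK^cN^{-5p}$ and
$|\cF(u+h)|_\mu\le K^{-5p}$.
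\end{lemma}

\begin{proof}
Define the real functions
\[
g=\Phi^{-1}J^{-1}\cT^*\cF(u),\qquad w=-\cN^{-1}\Pi_Kg,\qquad
\tilde h=\cT\Phi w,\qquad h=\Pi_K\tilde h .
\]
On $e^{i\ell\cdot\f}$ times the span of a $K$-cluster $I$, the operator $\cN$
acts as $i(\nu'\cdot\ell+H_I)$, and $|k|$ is constant. So \eqref{M1} and
\eqref{inv} show that $w$ is well defined, with
\begin{equation}\label{w}
|w|_{r,N'}\le CK^{2\tau+1+r}|g|_{0,N'},\qquad 0\le r\le s,\quad N'\in\{N,\infty\}.
\end{equation}
We now use Proposition \ref{reg}(ii), \eqref{A} and $3\mu\le s$, at these two
scales.

At scale $\infty$ the functions are small. By \eqref{B}, $|g|_0\le CN^{-5p}$.
Hence, by \eqref{w} and \eqref{trunc},
\[
|w|_{2\mu}\le CK^cN^{-5p},\qquad
|h|_{s+\mu,K}\le CK^{s+\mu}|\tilde h|_0\le CK^{s+\mu}|w|_\mu\le CK^cN^{-5p}.
\]
At scale $N$ crude bounds suffice. We have
$|g|_{2\mu,N}\le C|\cF(u)|_{3\mu,N}\le C$, and therefore
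$|\tilde h|_{2\mu,N}\le C|w|_{3\mu,N}\le CK^c$. By \eqref{trunc},
\[
|\Pi_K^\perp g|_{2\mu}+|\Pi_K^\perp\tilde h|_{2\mu}\le CK^cN^{-8p}.
\]
Finally, \eqref{conj} and \eqref{defR} give
$L\tilde h=(\cT^*)^{-1}J\Phi(\cN+R)w$, so that
\[
\cF(u)+Lh=(\cT^*)^{-1}J\Phi\,(\Pi_K^\perp g+Rw)-L\,\Pi_K^\perp\tilde h .
\]
Here $|Rw|_{2\mu}\le CK^cN^{-8p}$. Adding the Taylor remainder of Proposition
\ref{reg}(iii), we obtain
\[
|\cF(u+h)|_\mu\le CK^cN^{-8p}+CK^{2c}N^{-10p}\le N^{-15p/2}=K^{-5p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
The bounds \eqref{incr} and the first half of \eqref{B} have been proved. It
remains to replace $u$ by $u_+=u+h$ in Lemma \ref{newop}. Write $\nu_+=\nu(u_+)$
and $V_+=V(u_+)$. By \eqref{conj},
\[
\cL(u_+)-\cL(u)=(\nu_+-\nu)\cdot\del-J(V_+-V).
\]
The new normal form is $\cN+Z'+(\nu_+-\nu)\cdot\del$, so the new remainder is
\[
R_+=R'+\Phi_+^{-1}\Big((\nu_+-\nu)\cdot[\del,\Phi_+]-J(V_+-V)\Phi_+\Big).
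\]
We have $|\Phi_+^{\pm1}|_{s+1,K}\le2$. By \eqref{algebra} and Proposition
\ref{reg}(iii) at scale $K$,
\[
|R_+|_{s,K}\le CN^{-5p}+C|h|_{s+\mu,K}\le CN^{-19p/4}\le N^{-9p/2}=K^{-3p}.
\qedhere
\]
\end{proof}

\section{Measure estimates}\label{sec:measure}

We prove Proposition \ref{measure}. Fix $\e$; in this section $\|\cdot\|$ refers
to $\oo$ only. By \eqref{A} and Proposition \ref{reg}(i),
\[
\|\nu'-\oo\|\le C\delta^{2/3},\qquad\|\nu''-\gote\e\|\le C\delta^{5/3},\qquad
\|Z_I\|\le C\delta^{1/3}.
\]
Apply Weyl's inequality to \eqref{block}. The eigenvalues of $H_I$ can then be
labelled by the elements of $I$ so that
\[
\Omega_{\sigma,j}=-\sigma(j^2-m)+\gote\e j+\zeta_{\sigma,j}(\oo),\qquad
\|\zeta_{\sigma,j}\|\le C\delta^{1/3}(1+\delta|j|).
\]
Put $n=|j|$ in \eqref{M1} and $n=|j|+|j'|$ in \eqref{M2}. Every divisor has the
form
\begin{equation}\label{divisor}
\oo\cdot\ell+E+\zeta(\oo),\qquad\|\zeta\|\le C\delta^{1/3}(1+|\ell|+\delta n),
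\end{equation}
with $E$ independent of $\oo$. Suppose that its modulus is less than $K^{-\tau}$
for some $\oo$. There are three cases.

\begin{enumerate}
\item[{\bf a.}] \emph{The divisor is in \eqref{M1}, or it is in \eqref{M2} with
$(\sigma,|j|)\ne(\sigma',|j'|)$.} Up to sign and an error $O(\delta n)$, $E$ is
one of $j^2-m$, $j^2-j'^2$, $j^2+j'^2-2m$. None of these vanishes, by
\eqref{mass}, and $|E|\ge c_0(1+n)$. Hence $\ell\neq0$ and $n\le C|\ell|$.

\item[{\bf b.}] \emph{$\sigma=\sigma'$ and $j'=-j\ne0$.} If $|j|>K$, the two
clusters are at distance $2|j|>K$ and no condition is imposed. So $|j|\le K$,
$I=I'$ and $\ell\ne0$. Here $|E|=|\gote|\e n$. Since $\gote\neq0$, it follows
from \eqref{divisor} that $\delta n\le C|\ell|$. This is the only use of
Hypothesis \ref{nondeg}.

\item[{\bf c.}] \emph{$(\sigma,j)=(\sigma',j')$.} Then $\ell\ne0$ and the divisor
is $\nu'\cdot\ell$ for every $j$. We may take $n=0$.
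\end{enumerate}

In all cases $0<|\ell|\le K$, $n\le CK$ and
$\|\zeta\|\le C\delta^{1/3}|\ell|$. Thus at most $CK^{d+2}$ divisors matter. For
each of them choose a component of $\ell$ of modulus $|\ell|$. In the
corresponding component of $\oo$, the difference quotients of \eqref{divisor}
have modulus at least $1/2$. By Fubini's theorem, that divisor excludes a set of
measure at most $4K^{-\tau}$. The total is at most $CK^{d+2-\tau}=C/K$. \qed

\appendix

\section{Technical lemma}

\begin{lemma}[Composition]\label{comp}
Let $r'=r+d+4$. The following bounds are uniform in $N\in[1,\infty]$ and in
$\cO$.
\begin{enumerate}
\item[(i)] Let $g(y,z)$ be of class $C^{r+S+d+5}$ near
$\T^{d+1}\times\{|z|\le\rho\}$. Let $v$ and $v+h$ be real, with
$|\cdot|_{r',N}$ norm at most $\rho$. Then $|g(\cdot,v)|_{r,N}\le C$ and
\begin{gather*}
|g(\cdot,v+h)-g(\cdot,v)|_{r,N}\le C|h|_{r,N},\\
|g(\cdot,v+h)-g(\cdot,v)-\del_zg(\cdot,v)h|_{r,N}\le C|h|_{r,N}^2 .
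\end{gather*}
\item[(ii)] Let $\kappa_0-\id$ and $\kappa_1-\id$ be real and periodic, with
$|\cdot|_{r',N}$ norm at most a small constant $c_0$. Then $\kappa_0,\kappa_1$
are diffeomorphisms of $\T^{d+1}$, and
\[
|w\circ\kappa_0^{\pm1}|_{r,N}\le C|w|_{r'-1,N},\qquad
|w\circ\kappa_1^{-1}-w\circ\kappa_0^{-1}|_{r,N}
\le C|w|_{r',N}|\kappa_1-\kappa_0|_{r',N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a derivative \emph{of type $r$} if it is a product of at most $r$ partial
derivatives $\del$ and at most $S$ scaled ones $N^{-1}\del$. Let $\|v\|_{r,N}$ be
the largest norm of a derivative of $v$ of type $r$, in the space of bounded
Lipschitz maps $\cO\to C^0(\T^{d+1})$. Since
$\sum_k(1+|k|)^{-d-2}<\infty$, comparing Fourier coefficients gives
\begin{equation}\label{equiv}
C^{-1}\|v\|_{r,N}\le|v|_{r,N}\le C\|v\|_{r+d+2,N}.
\end{equation}

(i) Apply a derivative of type $r+d+2$ to $g(y,v(y))$. By the chain rule the
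result is a finite sum of terms, each a derivative of $g$ at $(y,v)$ times a
product of derivatives of $(y,v)$ of that same type. All factors are bounded and
Lipschitz in $\lambda$, so \eqref{equiv} gives the first bound. The other two
follow from Taylor's formula with integral remainder, \eqref{algebra}, and the
first bound for $\del_zg$ and $\del_z^2g$.

(ii) Let $\kappa=\kappa_0$. Since $\del\kappa$ is close to $1$, the map $\kappa$
is a diffeomorphism and $\kappa^{\pm1}$ is Lipschitz in $\lambda$. Hence
composition with $\kappa^{\pm1}$ costs one derivative in the Lipschitz norm. By
the Neumann series, $|(\del\kappa)^{\pm1}|_{r'-1,N}\le C$. Now iterate the
formulas
\[
\del(w\circ\kappa)=(\del w\circ\kappa)\,\del\kappa,\qquad
\del(w\circ\kappa^{-1})=\big(\del w\,(\del\kappa)^{-1}\big)\circ\kappa^{-1},
\]
attaching the factor $N^{-1}$, when present, to $\del w$. A derivative of type
$r+d+2$ of $w\circ\kappa^{\pm1}$ becomes a finite sum of products of derivatives
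of that type of $w$ and of $(\del\kappa)^{\pm1}$, some composed with
$\kappa^{\pm1}$. With \eqref{equiv} this gives the first bound. For the second,
put $\kappa_t=\kappa_0+t(\kappa_1-\kappa_0)$ and apply the first bound to
\[
\frac{d}{dt}\,w\circ\kappa_t^{-1}
=-\big(\del w\,(\del\kappa_t)^{-1}(\kappa_1-\kappa_0)\big)\circ\kappa_t^{-1}.
\qedhere
\]
\end{proof}

\section{Two examples}\label{app:ex}

We return to complex notation. Both examples are smooth and satisfy Hypotheses
\ref{ham} and \ref{nondeg}.

\paragraph{Condition \eqref{mass} is necessary.}
Let $2m=j^2+j'^2$ with $j,j'\ge0$, and let $\Gamma>(j+j')/2$. Take
\[
\ff=iu_x+\Gamma e^{i(j+j')x}\bar u,\qquad
G=\tfrac12\operatorname{Re}\big(iz_1\bar z_0+\Gamma e^{i(j+j')x}\bar z_0^2\big).
\]
The equation is linear, so it is its own linearization at any solution. The pair
of Fourier coefficients $v=(u_j,\overline{u_{j'}})$ solves
\[
iv_t=\begin{pmatrix}m-j^2-\e j&\e\Gamma\\-\e\Gamma&m-j^2+\e j'\end{pmatrix}v .
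\]
The characteristic polynomial has discriminant
$\e^2((j+j')^2-4\Gamma^2)<0$. So there are exponentially growing solutions for
every $\e>0$ and every $\oo$, and no solution is linearly stable.

\paragraph{The solution need not be Lipschitz in $\e$ at $\e=0$.}
Take $m=4/3$ and $\ff=iu_x+e^{-i\f_1}$. In any solution of \eqref{eq}, the
coefficient of $e^{-i\f_1}$ is $\e/(\oo_1-m)$. Suppose that $u$ is Lipschitz on
$[0,\e_0]\times\Lambda$ and tends to $0$ with $\e$. Then $\|u\|_{H^s}\le C\e$, so
$\cC_\e$ misses the fixed set $\{|\oo_1-m|<1/C\}$. This contradicts
$|\cC_\e|\to1$.

\end{document}
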